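\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Factorizations of complete graphs with one $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the moves of Jacobson and Matthews connect all the one-factorizations of a complete graph, through arrays with at most one $-1$. This settles a conjecture of Cameron for factorizations, of every index. The proof rests on a neutralizing procedure, reminiscent of the one Lalonde introduced for alternating sign matrices. It joins any two one-factorizations of $K_n$ by at most $32n^3$ moves, and shows that the associated Markov chain has a uniform limit. It also links any two one-factorizations by changes that involve three vertices at a time. Two vertices are not enough.
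\end{abstract}

\section{One-factorizations} \label{intro}

Recall that a {\em one-factorization} of the complete graph $K_n$ is a coloring of its edges with $n-1$ colors in which each color appears exactly once at each vertex. We regard it as an array of $0$'s and $1$'s, and we allow more general margins.

Fix a set $V$ of $n\geq 2$ vertices, a finite set of colors, and positive integers $\lambda$ and $r_c$ (one for each color $c$) with $\sum_c r_c=\lambda(n-1)$. Write $N=\lambda(n-1)$. A {\em cell} $(c,xy)$ consists of a color and an edge. An {\em array} $f$ assigns an integer to each cell, in such a way that
\begin{equation} \label{margins}
\sum_{c}f(c,xy)=\lambda \quad\mbox{for each edge $xy$}, \qquad
\sum_{y\neq x}f(c,xy)=r_c \quad\mbox{for each $c$ and $x$}.
\end{equation}
We think of $f(c,xy)$ as a number of {\em units} of color $c$ placed on the edge $xy$.
\begin{itemize}
\item An array is {\em proper} if it has no negative entry.
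\item It is {\em improper} if one entry is $-1$ and no other entry is negative.
\item A {\em state} is an array that is either proper or improper.
\end{itemize}
The proper states are the decompositions of the multigraph $\lambda K_n$ into regular factors of degrees $r_c$. They are the {\em factorizations of index $\lambda$} when every $r_c$ equals $\lambda$, and the one-factorizations when moreover $\lambda=1$.

\vspace{2ex}

A {\em move} from a state $f$ starts from a cell $(c,xy)$, its {\em pivot}. If $f$ is improper, the pivot must be the cell of the $-1$. Choose a color $d\neq c$ and vertices $w,z$, with $x,y,w,z$ distinct, such that $f(d,xy)$, $f(c,xw)$ and $f(c,yz)$ are positive. Then
\begin{itemize}
\item change one unit from $d$ to $c$ on each of the edges $xy$ and $zw$,
\item change one unit from $c$ to $d$ on each of the edges $xw$ and $yz$.
\end{itemize}
The result is a state, since only the entry at $(d,zw)$ can become negative. The move is undone by a move with pivot $(d,zw)$.

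\vspace{2ex}

{\bf Example.\,\,} Write in position $(x,y)$ the formal sum of the colors on $xy$. The move with pivot $(\alpha,12)$ turns the one-factorization $f_0$ of $K_6$ into the improper state $f_1$:
$$f_0=\begin{pmatrix}
\cdot&\beta&\gamma&\delta&\epsilon&\alpha\\
\beta&\cdot&\delta&\epsilon&\alpha&\gamma\\
\gamma&\delta&\cdot&\alpha&\beta&\epsilon\\
\delta&\epsilon&\alpha&\cdot&\gamma&\beta\\
\epsilon&\alpha&\beta&\gamma&\cdot&\delta\\
\alpha&\gamma&\epsilon&\beta&\delta&\cdot
\end{pmatrix},\quad
f_1=\begin{pmatrix}
\cdot&\alpha&\gamma&\delta&\epsilon&\beta\\
\alpha&\cdot&\delta&\epsilon&\beta&\gamma\\
\gamma&\delta&\cdot&\alpha&\beta&\epsilon\\
\delta&\epsilon&\alpha&\cdot&\gamma&\beta\\
\epsilon&\beta&\beta&\gamma&\cdot&\alpha{+}\delta{-}\beta\\
\beta&\gamma&\epsilon&\beta&\alpha{+}\delta{-}\beta&\cdot
\end{pmatrix}.$$

\vspace{2ex}

Jacobson and Matthews (see~\cite{JM}) introduced these moves for Latin squares. They proved that the moves connect all the squares of a given order, and their chain became the usual way of generating a random Latin square. Cameron (see~\cite{Ca}) extended the moves to one-factorizations, to Steiner triple systems and to the analogues of all three objects with index $\lambda$. The assertion that the moves are always connected is known as Cameron's conjecture. Drizen (see~\cite{Dr}) proved it for the analogues of Latin squares, and for factorizations with some values of the parameters. To our knowledge, the case of one-factorizations has remained open.

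Other local transformations have been tried. Switching along the cycles defined by two colors or by two vertices is studied in~\cite{KMOW}. The failure of connectivity for switchings is also a known difficulty in the scheduling of round-robin tournaments (see~\cite{JUW}). Dotan and Linial (see~\cite{DL}) gave hill-climbing walks that provably reach a one-factorization, but these walks run through colorings with many defects.

\vspace{2ex}

We will prove that any two states are joined by at most $32nN^2$ moves (theorem~\ref{main}). This is Cameron's conjecture for factorizations of every index. Section~\ref{conseq} draws two consequences for one-factorizations. We obtain no bound on the mixing time. We also leave the conjecture open for triple systems, where the graph used in lemma~\ref{split} is no longer bipartite.

The method shares the idea of sliding entries with, and takes some of its terms from, Lalonde's work on alternating sign matrices with one $-1$ (see~\cite{La}). He calls such a matrix {\em neutral} if a $1$ lies immediately above the $-1$, so that the $-1$ cancels when two rows are added. He reduces the general case to the neutral one by {\em displacements}, which slide the entries of each occupied column to the next one. Here a state will be neutral if its $-1$ cancels when two given vertices are merged. We will show that a single displacement can neutralize two different states at once.

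We borrow two ideas. The two-row arguments of section~\ref{discharge} and the exchanges along alternating cycles of section~\ref{grow} follow the Latin square case (see~\cite{JM}, and also~\cite{YOT}). Merging vertices into an ``outline'' and detaching them one at a time is the method of Hilton (see~\cite{Hi}).

\section{Outlines and neutral states} \label{outl}

Let $Q\subseteq V$. Two arrays {\em agree off $Q$} if they are equal on every edge with no endpoint in $Q$. For $y\notin Q$, write
$$f(c,Qy)=f(c,yQ)=\sum_{z\in Q}f(c,zy), \qquad f(c,QQ)=\sum_{\{z,z'\}\subseteq Q}f(c,zz')\,.$$
These numbers, together with the entries off $Q$, form the {\em $Q$-outline} of $f$. By~(\ref{margins}),
$$f(c,Qy)=r_c-\sum_{x\notin Q,\,x\neq y}f(c,xy), \qquad 2f(c,QQ)=|Q|\,r_c-\sum_{y\notin Q}f(c,Qy)\,.$$
Thus two arrays that agree off $Q$ have the same $Q$-outline.

\begin{dfn}
Let $Z=\{z,z'\}$ be a pair of vertices. A state $f$ is {\em neutral at $Z$} if its $Z$-outline has no negative entry. A {\em pair change} at $Z$ replaces a state by any state that agrees with it off $Z$.
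\end{dfn}

A proper state is neutral at every pair. A state with its $-1$ at $(c,xy)$ is neutral exactly at the pairs $\{x,u\}$ with $f(c,uy)>0$ and at the pairs $\{y,u\}$ with $f(c,ux)>0$. Such pairs always exist. For instance, $f_1$ is neutral at $\{5,1\}$, $\{5,4\}$, $\{6,2\}$ and $\{6,3\}$.

The {\em links} of $f$ at $Z$ are the two matrices $(f(c,zy))$ and $(f(c,z'y))$, with rows indexed by the colors and columns by the vertices $y\notin Z$. They have the same margins: each column adds up to $\lambda$, and row $c$ adds up to $k_c=r_c-f(c,zz')$. Replacing them by two other integer matrices with these margins and the same sum gives an array that agrees with $f$ off $Z$.

\begin{lem} \label{split}
Let $f$ be a state and $Z=\{z,z'\}$. In each of the following cases, a pair change at $Z$ leads to a state $f'$ as described. (Here $y,y'$ are distinct vertices outside $Z$.)
\begin{enumerate}
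\item If $f$ is neutral at $Z$, then $f'$ is proper.
\item If $f(c,zy)=-1$ and $f(c,z'y')>0$, then $f'(c,zy')>0$, and $f'$ can be negative only at $(c,zy)$.
\item If the links of $f$ have no negative entry, and $f(c,zy)$ and $f(c,zy')$ are positive, then the links of $f'$ have no negative entry, and $f'(c,zy)$ and $f'(c,z'y')$ are positive.
\end{enumerate}
\end{lem}

{\bf Proof.\,\,} Let $H$ be the sum of the two links. In case 2, add $1$ to its entry $(c,y)$. Then $H$ is non-negative, and we view it as a bipartite multigraph joining colors to vertices. Its degrees are $2k_d$ at a color $d$ and $2\lambda$ at a vertex, except in case 2, where those of $c$ and $y$ are larger by one.

At each node of $H$, match the incident edges two by two, leaving one unmatched if the degree is odd. In case 2, leave an edge $(c,y')$ unmatched at $c$. In case 3, match an edge $(c,y)$ with an edge $(c,y')$ at $c$. The matchings cut $H$ into closed trails of even length and, in case 2, one trail of odd length from $c$ to $y$.

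Along each trail, give the edges alternately to $z$ and to $z'$. In case 3, give the chosen edge $(c,y)$ to $z$. In case 2, give the first and last edges of the open trail to $z$, then subtract $1$ from the entry $(c,y)$ of its link. The two new links have the required sum, margins and properties. \quad $\Box$

\section{Discharging neutral states} \label{discharge}

We first show that a pair change between neutral states can be carried out by moves.

\begin{lem} \label{neutral}
Let $f$ be neutral at $Z$, and let $g$ be a proper state that agrees with $f$ off $Z$. Then at most $N$ moves lead from $f$ to $g$. Consequently, two states that agree off $Z$ and are neutral at $Z$ are joined by at most $2N$ moves.
\end{lem}

{\bf Proof.\,\,} Write $Z=\{x,z\}$ and consider the distance
$$\sum_{c}\sum_{y\notin Z}|f(c,xy)-g(c,xy)|\,.$$
It is unchanged if $x$ is replaced by $z$, because the links of $f$ and of $g$ have the same sum. It is at most $2N$, since one link of $f$ is non-negative. It vanishes only when $f=g$.

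Suppose $f\neq g$. If $f$ is improper, name the vertices so that its $-1$ is at $(c,xy)$, with $y\notin Z$. If $f$ is proper, choose $c$ and $y\notin Z$ with $f(c,xy)<g(c,xy)$. This inequality now holds in both cases, so $f(c,zy)>g(c,zy)\geq 0$. The links of $f$ and $g$ have the same margins. Hence there are a color $d$ and a vertex $w\notin Z$ with $f(d,xy)>g(d,xy)$ and $f(c,xw)>g(c,xw)$.

Make the move with pivot $(c,xy)$ defined by $d$, $w$ and $z$. It changes no entry off $Z$, so the new state is still neutral at $Z$. It changes four entries of the link of $x$ by one, and three of them come closer to $g$. The distance drops by at least $2$, and the first statement follows. The second follows from lemma~\ref{split}(1). \quad $\Box$

\vspace{2ex}

We also need to remove a $-1$ in one stroke.

\begin{dfn}{\bf (Displacement)}
Let $c_1,\ldots,c_m$ be distinct colors ($m\geq 2$), let $x,u,v_0,\ldots,v_{m-1}$ be distinct vertices, and put $v_m=v_0$. The {\em displacement} for $(x,u)$ along the {\em chain} $(v_0,c_1,v_1,\ldots,v_{m-1},c_m)$ is the following operation. For $1\leq i\leq m$, transfer one unit of color $c_i$ from $xv_{i-1}$ to $xv_i$, and one from $uv_i$ to $uv_{i-1}$.
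\end{dfn}

A displacement preserves~(\ref{margins}) and changes no entry off $\{x,u\}$.

\vspace{2ex}

{\bf Example.\,\,} In $f_1$, take $(x,u)=(5,4)$ and the chain $(6,\delta,1,\epsilon,2,\beta)$. Rows $4$ and $5$, restricted to the columns $1,2,3,6$, change as follows:
$$\begin{pmatrix}\delta&\epsilon&\alpha&\beta\\ \epsilon&\beta&\beta&\alpha{+}\delta{-}\beta\end{pmatrix}
\longrightarrow
\begin{pmatrix}\epsilon&\beta&\alpha&\delta\\ \delta&\epsilon&\beta&\alpha\end{pmatrix}.$$
The result is a one-factorization.

\vspace{2ex}

Suitable chains always exist, even in an outline.

\begin{lem} \label{chain}
Let $f$ be a state with $f(a,xp)=-1$ and $f(a,up)>0$. Let $Z$ be empty, or a pair that contains none of $x,u,p$; in the second case, regard $Z$ as a single vertex. Then there is a chain with $v_0=p$ and $c_m=a$, depending only on the $Z$-outline of $f$, such that
$$f(c_i,xv_{i-1})>0 \quad\mbox{and}\quad f(c_i,uv_i)>0 \qquad (1\leq i\leq m).$$
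If $Z$ is empty, the displacement along this chain gives a proper state.
\end{lem}

{\bf Proof.\,\,} Form a directed graph on the colors and on the vertices other than $x,u$, with $Z$ merged. For each color $c$ and each such vertex $v$, draw $f(c,xv)$ arcs $v\rightarrow c$ and $f(c,uv)$ arcs $c\rightarrow v$. The entry $f(a,xp)=-1$ is drawn as one reversed arc $a\rightarrow p$.

The links of $x$ and $u$ have the same margins, so at each node the in-degree equals the out-degree. Therefore an arc $a\rightarrow p$ lies on a simple directed cycle
$$p=v_0\rightarrow c_1\rightarrow v_1\rightarrow\cdots\rightarrow c_m=a\rightarrow p\,.$$
There is no arc $p\rightarrow a$, so $m\geq 2$. This is the required chain; for $i=m$, the second inequality is the hypothesis on $u$. If $Z$ is empty, the displacement subtracts $1$ from distinct positive entries only, and it adds $1$ at $(a,xp)$. \quad $\Box$

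\section{Neutralizing two states at once} \label{neutralize}

The aim of this section is to remove the hypothesis of neutrality from lemma~\ref{neutral}. The difficulty is that the moves of that lemma create a $-1$ of their own, which is forbidden while another $-1$ is present.

\begin{thm} \label{key}
Let $f$ and $f'$ be states that agree off a pair $Z$. Then there are states $h$ and $h'$, within $2N+1$ moves of $f$ and $f'$ respectively, that agree off $Z$ and are neutral at $Z$. Consequently, every pair change can be carried out by at most $8N$ moves.
\end{thm}

{\bf Proof.\,\,} The last statement follows from the first and from lemma~\ref{neutral}, since $2(2N+1)+2N\leq 8N$. For the first, we may assume that the common $Z$-outline has a negative entry. There are three possible positions for it. We treat the first with $2N$ moves, and then reduce the other two with one move.

\vspace{1ex}

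{\em Case 1: $f(a,xp)=f'(a,xp)=-1$, with $x,p\notin Z$.} The positive entries of color $a$ add up to $r_a+1$ at $x$, and also at $p$. The two vertices of $Z$ meet no negative entry, so they account for at most $2r_a$ of these $2r_a+2$ units. Exchanging $x$ and $p$ if necessary, we find $u\notin Z$ with $f(a,up)=f'(a,up)>0$. Both states are neutral at $\{x,u\}$.

Take the chain given by lemma~\ref{chain}; it is the same for $f$ and $f'$. If some $v_j$ is the merged vertex $Z$, replace it by a vertex $z\in Z$ with $f(c_j,uz)>0$. Let $h$ be the result of the displacement applied to $f$.

The $-1$ at $(a,xp)$ has disappeared. Every entry that was decreased was positive, except possibly the one at $(c_{j+1},xz)$, which was non-negative. So $h$ is a state. Moreover
$$h(c_{j+1},xZ)=f(c_{j+1},xZ)-1\geq 0\,,$$
so $h$ is neutral at $Z$. (If the chain avoids $Z$, then $h$ is proper.) Since $h$ agrees with $f$ off $\{x,u\}$, lemma~\ref{neutral} joins $f$ to $h$ by at most $2N$ moves.

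Define $h'$ from $f'$ in the same way, possibly with the other vertex of $Z$. The changes made off $Z$ depend only on the chain. Hence $h$ and $h'$ agree off $Z$.

\vspace{1ex}

{\em Case 2: $f(a,Zp)=-1$, with $p\notin Z$.} The $-1$ of $f$ is at $(a,zp)$ and that of $f'$ is at $(a,\tilde{z}p)$, for some $z,\tilde{z}\in Z$. In each state, the other edge from $p$ to $Z$ has no unit of color $a$.

In the outline, $Zp$ carries $2\lambda+1$ units of colors other than $a$. Of these, $\lambda+1$ lie on $zp$ in $f$, and $\lambda+1$ lie on $\tilde{z}p$ in $f'$. So there is a color $d$ with $f(d,zp)>0$ and $f'(d,\tilde{z}p)>0$.

Similarly, $2k_a+1$ units of color $a$ join $Z$ to the vertices outside $Z\cup\{p\}$. (We have $k_a\geq 0$, since one link is non-negative.) Of these, $k_a+1$ start from $z$ in $f$, and $k_a+1$ start from $\tilde{z}$ in $f'$. So there is a vertex $w\notin Z\cup\{p\}$ with $f(a,zw)>0$ and $f'(a,\tilde{z}w)>0$.

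Finally, the positive entries of color $a$ at $p$ add up to $r_a+1$. None of them goes to $Z$, and $f(a,pw)\leq r_a$. So there is a vertex $u\notin Z\cup\{p,w\}$ with $f(a,pu)=f'(a,pu)>0$.

In each state, make the move defined by $d$, $w$ and $u$. Its only effect off $Z$ is to change one unit on $wu$ from $d$ to $a$. The two new states therefore agree off $Z$. Either both are proper, or both have their $-1$ at $(d,wu)$ and case 1 applies.

\vspace{1ex}

{\em Case 3: $f(a,zz')=f'(a,zz')=-1$, with $Z=\{z,z'\}$.} Choose $d$ with $f(d,zz')=f'(d,zz')>0$. In the outline, a set $S$ of $2r_a+2$ units of color $a$ joins $Z$ to the other vertices. Each outside vertex is the end of at most $r_a$ of them. The state $f$ divides $S$ into two halves: the set $S_1$ of units starting from $z$, and its complement. In the same way $f'$ gives a half $S_2$.

The sets $S_1\cap S_2$ and $S\setminus(S_1\cup S_2)$ have equal sizes, and so do $S_1\setminus S_2$ and $S_2\setminus S_1$. One of these two couples contains at least $r_a+1$ units, which cannot all have the same end. So we can take one unit from each set of that couple, with different ends $w$ and $u$. Both $S_1$ and $S_2$ separate these two units. Thus, in each state, color $a$ joins $w$ to one vertex of $Z$ and $u$ to the other.

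In each state, make the move defined by $d$, $w$ and $u$. Again its only effect off $Z$ is to change one unit on $wu$ from $d$ to $a$, and we conclude as in case 2. \quad $\Box$

\section{Adding one vertex at a time} \label{grow}

We may now use arbitrary pair changes in place of moves. We begin with a $-1$ that cannot be seen in an outline.

\begin{lem} \label{hidden}
Let $f$ be an improper state whose $Q$-outline has no negative entry. Then at most two pair changes, at pairs contained in $Q$, lead from $f$ to a proper state.
\end{lem}

{\bf Proof.\,\,} The $-1$ is at a cell $(c,zy)$ with $z\in Q$. If $y\notin Q$, then $f(c,uy)>0$ for some $u\in Q$, and lemma~\ref{split}(1) applies at $\{z,u\}$.

If $y\in Q$, then $f(c,ww')>0$ for some edge $ww'$ inside $Q$. If this edge meets $zy$, then $f$ is again neutral at a pair contained in $Q$. Otherwise, apply lemma~\ref{split}(2) at $\{z,w\}$, with $y'=w'$. The new state is positive at $(c,zw')$ and can be negative only at $(c,zy)$. It is neutral at $\{y,w'\}$, and lemma~\ref{split}(1) applies. \quad $\Box$

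\begin{lem} \label{step}
Let $V$ be the disjoint union of $F$, $\{x\}$ and $Q$. Let $f$ and $g$ be proper states that agree on the edges inside $F$. Then at most $4N$ pair changes lead from $f$ to a proper state that agrees with $g$ on the edges inside $F\cup\{x\}$.
\end{lem}

{\bf Proof.\,\,} If $Q$ is empty then $f=g$, and if $|Q|=1$ then one pair change suffices. Assume $|Q|\geq 2$. All our pairs will be contained in $Q\cup\{x\}$, so the entries inside $F$ will never change. We keep the name $f$ for the current state.

For $y\neq x$, put $\overline{y}=y$ if $y\in F$, and $\overline{y}=Q$ if $y\in Q$. Define a matrix $D$, with rows indexed by the colors and columns by $F\cup\{Q\}$:
$$D(c,\overline{y})=f(c,x\overline{y})-g(c,x\overline{y})\,.$$
Its rows and columns add up to $0$. The sum $|D|$ of the absolute values of its entries is initially at most $2N$. Pair changes inside $Q$ do not alter $D$. Since $f$ and $g$ have the same $(Q\cup\{x\})$-outline, we have
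\begin{equation} \label{balance}
f(c,Q\overline{y})=g(c,Q\overline{y})-D(c,\overline{y})\,.
\end{equation}

We will maintain the following property.
\begin{itemize}
\item[$(*)$] Either $f$ is proper, or its $-1$ is at a cell $(c,zy)$ with $z\in Q$, $y\neq x$, $f(c,xy)>0$ and $f(c,Q\overline{y})<0$. In the latter case, if $y\in F$, then column $Q$ of $D$ is zero.
\end{itemize}
If $D=0$, then $(*)$ and~(\ref{balance}) show that $f$ is proper, and we are done. It therefore suffices to decrease $|D|$ by at least $2$ with at most four pair changes, while preserving $(*)$.

\vspace{1ex}

{\em Step 1: choosing two colors and two columns.} If $f$ is improper, take $c$, $z$ and $y$ from $(*)$. Then $D(c,\overline{y})>0$ by~(\ref{balance}). If $f$ is proper, choose $c$ and $y$ with $D(c,\overline{y})>0$ and $f(c,xy)>0$, taking $y\in Q$ whenever column $Q$ of $D$ is not zero.

In all cases $D(c,Q)\geq 0$. Hence there is $y'\in F$ with $D(c,y')<0$, and then a color $c'$ with $D(c',y')>0$. Clearly $y'\neq y$, $c'\neq c$ and $f(c',xy')>0$. By~(\ref{balance}), there is also $z'\in Q$ with $f(c,z'y')>0$.

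\vspace{1ex}

{\em Step 2: aligning.} With at most one pair change inside $Q$, we arrange that some $z\in Q\setminus\{y\}$ satisfies
\begin{equation} \label{aligned}
f(c,xy)>0, \qquad f(c,zy')>0, \qquad \mbox{$f$ can be negative only at $(c,zy)$.}
\end{equation}
\begin{itemize}
\item If $f$ is proper and $z'\neq y$, take $z=z'$. If $f$ is improper and $z'=z$, there is nothing to do.
\item If $f$ is improper and $z'\notin\{z,y\}$, apply lemma~\ref{split}(2) at $\{z,z'\}$. The edge $xy$ is not affected.
\item Suppose $z'=y$, so that $y\in Q$. If $f$ is proper, let $z$ be any other vertex of $Q$. Color $c$ joins $y$ to both $x$ and $y'$, and the $-1$, if any, is on the edge $zy$. Lemma~\ref{split}(3) at $\{y,z\}$ gives~(\ref{aligned}).
\end{itemize}
None of these changes affects the edge $xy'$.

\vspace{1ex}

{\em Step 3: exchanging.} Apply the displacement for $(x,z)$ along the chain $(y,c,y',c')$. It subtracts $1$ at $(c,xy)$, $(c',xy')$, $(c,zy')$ and $(c',zy)$. The first three of these entries were positive, and the fourth was non-negative. It adds $1$ at $(c,zy)$, $(c',xy)$, $(c,xy')$ and $(c',zy')$.

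The result is a state that can be negative only at $(c',zy)$ and is positive at $(c',xy)$. So this is a pair change at $\{x,z\}$. The entries $(c,\overline{y})$, $(c,y')$ and $(c',y')$ of $D$ come closer to $0$, and the entry $(c',\overline{y})$ changes by one. Thus $|D|$ drops by at least $2$. If $y\in F$, column $Q$ of $D$ remains zero.

\vspace{1ex}

{\em Step 4: restoring $(*)$.} If $f$ is now proper, or if $f(c',Q\overline{y})<0$, then $(*)$ holds. Otherwise, lemma~\ref{hidden} makes $f$ proper with at most two pair changes inside $Q$. \quad $\Box$

\begin{thm} \label{main}
Any two states are joined by at most $32nN^2$ moves. In particular, the moves connect the factorizations of index $\lambda$ for every $\lambda$, and any two one-factorizations of $K_n$ are joined by at most $32n^3$ moves.
\end{thm}

{\bf Proof.\,\,} Every state is neutral at some pair. By lemmas~\ref{split}(1) and~\ref{neutral}, it is within $N$ moves of a proper state. Two proper states trivially agree inside a set $F$ with one vertex. Applying lemma~\ref{step} $n-1$ times joins them by at most $4(n-1)N$ pair changes. By theorem~\ref{key}, each of these costs at most $8N$ moves. The total is at most $2N+32(n-1)N^2\leq 32nN^2$. \quad $\Box$

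\section{Random one-factorizations and changes at three vertices} \label{conseq}

In this section, $n$ is even and $\lambda=r_c=1$. From a proper state, each of the $n(n-1)(n-2)/2$ cells with entry $0$ is the pivot of exactly one move. From an improper state, there are two choices for each of $d$, $w$ and $z$, hence eight moves. Cameron's chain chooses one of the available moves uniformly at random.

\begin{thm}
Let $n\geq 6$. From any starting state, the distribution of the $t$-th proper state visited by the chain tends to the uniform distribution on the one-factorizations of $K_n$ as $t\rightarrow\infty$. Starting from a uniform one-factorization, the expected number of moves until the next proper state is at most $4n-3$.
\end{thm}

{\bf Proof.\,\,} Matching each move with its reverse presents the chain as the simple random walk on a multigraph. This multigraph is connected by theorem~\ref{main}, and the stationary distribution is proportional to the degrees. All proper states have the same degree. Thus the chain observed at the proper states is irreducible, and its stationary distribution is uniform.

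For aperiodicity, consider the {\em standard} one-factorization on $\mathbb{Z}_{n-1}\cup\{\infty\}$, in which $ij$ has color $i+j$ and $i\infty$ has color $2i$. The move with pivot $(0,\{0,1\})$ subtracts $1$ at $(1,\{-1,\infty\})$. The edge $\{-1,\infty\}$ has color $-2\neq 1$, so the result is improper. The next move may go back, which gives the observed chain a loop.

Let $P$ and $I$ be the numbers of proper and of improper states. For an improper state $f$, there are four choices of $(x,u,p,a)$ as in lemma~\ref{chain}. For each of them, a displacement gives a proper state $g$. The chain is recovered from $(g,x,u,p,a)$: in $g$, the color of $uv_{i-1}$ is $c_i$, and color $c_i$ joins $x$ to $v_i$, until we reach $c_m=a$. Hence $f$ is recovered too, and
$$4I\leq n(n-1)^2(n-2)P\,.$$
By Kac's formula, the expected return time to the set of proper states is
$$1+\frac{8I}{P\,n(n-1)(n-2)/2}\leq 1+4(n-1)\,. \quad \Box$$

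\vspace{2ex}

Improper states can also be left out altogether. This gives the analogue of the three-row moves of Jacobson and Matthews.

\begin{thm}
Any two one-factorizations of $K_n$ are joined by a sequence of one-factorizations in which consecutive terms agree off a set of at most three vertices. For $n=12$, three cannot be replaced by two.
\end{thm}

{\bf Proof.\,\,} By theorem~\ref{main}, join the two one-factorizations by moves, through states $f_0,\ldots,f_L$. Suppose that the $i$-th move has pivot $(c,xy)$ and uses $w$ and $z$. Then $f_{i-1}$ and $f_i$ agree off each of the pairs $\{x,z\}$ and $\{y,w\}$, and they are neutral at both. We will choose one of these pairs and call it $Z_i$.

Each of the two pairs contains one endpoint of $xy$ and one endpoint of $zw$. If $f_i$ is improper, its $-1$ is on $zw$, which is the edge of the next pivot. So we can choose $Z_1,Z_2,\ldots$ successively in such a way that $Z_i$ meets $Z_{i+1}$ whenever $f_i$ is improper.

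By lemma~\ref{split}(1), there is a proper state $g_i$ that agrees with $f_{i-1}$ and $f_i$ off $Z_i$. If $f_i$ is improper, then $g_i$ and $g_{i+1}$ agree off $Z_i\cup Z_{i+1}$, which has at most three vertices. If $f_i$ is proper, insert it between $g_i$ and $g_{i+1}$. Adding $f_0$ and $f_L$ at the ends gives the required sequence.

The obstruction for two vertices is known (see~\cite{JUW}), and we recall it briefly. Take the standard one-factorization of $K_{12}$. Up to affine maps of $\mathbb{Z}_{11}$, the only pairs are $\{0,1\}$ and $\{0,\infty\}$. For $\{0,1\}$, the sum of the links is a single cycle, through the colors $2,3,\ldots,10,0$. For $\{0,\infty\}$, it is a single cycle because $2$ is a primitive root modulo $11$.

A cycle splits into two links in only two ways. So a change at two vertices, between proper states, can only transpose these vertices. Such changes never leave the isomorphism class of the standard one-factorization, and $K_{12}$ has other classes (see~\cite{DGM}). \quad $\Box$

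\end{document}
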